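\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}{\frac{1}{2\pi}\int_0^{2\pi}}
\newcommand{\area}{\operatorname{Area}}

\begin{document}

\title[Finite Pieces of Euclidean Nets]{Finite Pieces of Euclidean Nets and the Convergence of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eilat and Klartag proved that a complete Riemannian surface containing an isometric copy of a planar net is the Euclidean plane, and asked what can be concluded from a large finite piece of the net. We answer this question. We give examples showing that surfaces containing larger and larger pieces need not converge to the plane, even when they are uniformly bi-Lipschitz to it. We then prove that they do converge if their curvatures are bounded below or their metric tensors are equicontinuous, and we describe what remains true in genus zero with no bounds at all. Behind these results is a rigidity theorem for nonsmooth spaces: a complete Lipschitz surface of genus zero which contains a net is the Euclidean plane if and only if almost all of its tangent norms are Euclidean. In particular, convex planar domains are boundary rigid among continuous Riemannian metrics.
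\end{abstract}

\maketitle

\section{Introduction}

In many geometric problems one knows the distances between the points of a discrete subset of a Riemannian manifold and would like to know the manifold. This happens when a manifold is reconstructed from a sample, or when a medium is probed by measuring travel times between stations. One expects such data to describe the manifold only at scales larger than the spacing of the points. Sometimes they do much better, because long geodesics between the points sweep through the regions where nothing was measured.

Recovering a metric from some of its distances is a well developed subject. For distances between boundary points we mention the work of Michel \cite{Michel}, Gromov \cite{Gromov}, Pestov and Uhlmann \cite{PU}, and Burago and Ivanov \cite{BI-flat}, and the stability theorem of Ivanov \cite{Ivanov-GH}. Approximate reconstruction from a fine net was studied by Fefferman, Ivanov, Kurylev, Lassas, and Narayanan \cite{FIKLN}. The result closest to ours is the theorem of Eilat and Klartag \cite{EK}: a complete connected $C^2$ Riemannian surface which contains an isometric copy of a net of $\R^2$, such as $\Z^2$, is isometric to $\R^2$. In the introduction of \cite{EK} they ask whether there are finitary versions of this theorem, in which only a large finite piece of the net is embedded.

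Our aim here is to answer that question. We first describe three examples which show what stands in the way. In Example~\ref{ex-bubble} a bubble with a small neck hides between the finitely many geodesics which join the given points. In Example~\ref{ex-handles} handles carry these geodesics over one another. Example~\ref{ex-finsler} has neither bubbles nor handles. Its metrics are uniformly bi-Lipschitz to the Euclidean metric and equal to it outside a fixed small disc, yet they subconverge to a plane which is not Euclidean.

Either of two mild hypotheses rules out all of this behavior. Below, $g_E$ is the Euclidean metric and $D_R\subset\R^2$ is the closed disc of radius $R$ about the origin. A \emph{$\delta$-net} is a closed set $L\subset\R^2$ with $0\in L$ which comes within distance $\delta$ of every point. A metric space \emph{contains} a subset of $\R^2$ if a distance preserving map of that subset into the space is given.

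\begin{thm}\label{thm-conv}
Fix $\delta>0$ and let $R_j\to\infty$. Suppose that $M_j$ are complete connected Riemannian surfaces and that $M_j$ contains $L_j\cap D_{R_j}$, where $L_j$ is a $\delta$-net. Assume that either
\begin{enumerate}
\item[(a)] the Gauss curvatures of the $M_j$ have a common lower bound, or
\item[(b)] $M_j=(\R^2,g_j)$, where $\lambda^{-1}g_E\le g_j\le\lambda g_E$ for a fixed $\lambda$ and the $g_j$ have a common modulus of continuity.
\end{enumerate}
Then $(M_j,0)$ converges to the Euclidean plane in the pointed measured Gromov-Hausdorff sense.
\end{thm}

Since $\delta$ is fixed, a large enough finite piece of the net forces the surface to be almost Euclidean at scales far below the spacing of the net. Nothing is assumed about the topology in (a). Example~\ref{ex-finsler} shows that one can drop neither the curvature bound in (a) nor the modulus of continuity in (b).

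The limit spaces which arise here need not be smooth, so the theorem of \cite{EK} does not apply to them. We deduce Theorem~\ref{thm-conv} from the following rigidity theorem, whose terms are reviewed in Subsection~\ref{sub-lip}.

\begin{thm}\label{thm-rigid}
Let $X$ be a complete Lipschitz surface of genus zero which contains a $\delta$-net $L$. Then the identity map of $L$ extends to an isometry of $X$ onto $\R^2$ if and only if $X$ is infinitesimally Euclidean.
\end{thm}

\begin{cor}\label{cor-bdry}
Let $\Omega\subset\R^2$ be a compact convex set with nonempty interior. Let $g$ be a continuous Riemannian metric on $\Omega$ such that $d_g(x,y)=|x-y|$ for all $x,y\in\partial\Omega$. Then there is an isometry from $(\Omega,d_g)$ onto the Euclidean $\Omega$ which fixes $\partial\Omega$.
\end{cor}

For smooth $g$ this corollary is classical \cite{Michel,Gromov}. Our method also gives a finitary theorem with no bounds on the metric. It says that the union of the geodesics between net points behaves like a surface without conjugate points, and that the rest of the surface is attached to it along small necks.

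\begin{thm}\label{thm-free}
For all $\delta,\varepsilon,r>0$ there is an $R$ with the following property. Let $M$ be a complete Riemannian surface of genus zero which contains $L\cap D_R$, where $L$ is a $\delta$-net. Let $W\subset M$ be the union of all minimizing geodesics between points of $L\cap D_R$. Then for all $x,y\in W\cap B(0,r)$:
\begin{enumerate}
\item[(i)] there are $q,q'\in L\cap D_R$ with $d(q,x)\ge r$, $d(y,q')\ge r$, and
\[
d(q,x)+d(x,y)+d(y,q')\le d(q,q')+\varepsilon;
\]
\item[(ii)] if $x$ and $y$ are joined by a path in $B(0,r)$ which meets $W$ only at its endpoints, then $d(x,y)\le\varepsilon$.
\end{enumerate}
\end{thm}

Example~\ref{ex-bubble} shows that the necks do occur, and Example~\ref{ex-handles} shows that the hypothesis on the genus is needed. Theorems~\ref{thm-conv} and~\ref{thm-free} are proved by passing to a limit, and we obtain no explicit value of $R$.

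Eilat and Klartag prove that their surface has no conjugate points and then apply the area growth rigidity theorem of Bangert and Emmerich \cite{BE}. The first step uses the fact that geodesics do not branch, and the second uses curvature. Neither is available for a continuous metric. From \cite{EK} we take the idea of studying $1$-Lipschitz extensions of linear functions on the net, and the argument which determines the topology in case (a). We also use the averaging map of Burago and Ivanov \cite{BI-tori,BI-flat}, and Ivanov's way of computing area from cyclically ordered gradients \cite{Ivanov-fill}.

In Section~\ref{sec-review} we review limits of surfaces, extensions of linear functions, and the nonsmooth surfaces we need. Section~\ref{sec-ex} contains the three examples with their proofs. In Section~\ref{sec-proof} we prove the theorems. The main new step is Proposition~\ref{prop-structure}, which uses only planar topology to show that the gap between the largest and smallest extensions of a linear function does not depend on its direction. We then obtain a map to $\R^2$ whose Jacobian is at most one, and an integral identity for the area forces equality almost everywhere.

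\section{Review}\label{sec-review}

We collect here only what the proofs require. Surfaces are connected and have no boundary. A surface has \emph{genus zero} if it is homeomorphic to an open subset of $\Sp^2$. Geodesics are always minimizing and may be constant. We write
\[
e_\theta=(\cos\theta,\sin\theta),\qquad n_\theta=(-\sin\theta,\cos\theta),
\]
and $[x,y]=\{z: d(x,z)+d(z,y)=d(x,y)\}$.

\subsection{Limits of Spaces Containing Pieces of Nets}\label{sub-lim}

Suppose that geodesic spaces $X_j$ contain $L_j\cap D_{R_j}$, where the $L_j$ are $\delta$-nets and $R_j\to\infty$. Fix a nonprincipal ultrafilter, and say that a statement holds for \emph{most} $j$ if the set of such $j$ belongs to it. The ultralimit $X$ consists of the sequences $x_j\in X_j$ at bounded distance from $0$, with the limit distance, where sequences at distance zero are identified \cite[Chapter I.5]{BH}. The limits of bounded sequences of points of $L_j$ form a $\delta$-net $L$, and $X$ contains $L$.

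If $(X_j,0)$ converges in the pointed Gromov-Hausdorff sense to a proper space, then $X$ is that space. In particular a proper geodesic space containing a whole net is the ultralimit of a constant sequence.

\subsection{Extending Linear Functions}\label{sub-ext}

Let $X$ be a metric space containing a $\delta$-net $L$. The largest and smallest $1$-Lipschitz functions on $X$ which agree with $\ip{\cdot}{e_\theta}$ on $L$ are
\[
u(x,\theta)=\inf_{p\in L}\big(\ip{p}{e_\theta}+d(p,x)\big),\qquad
l(x,\theta)=\sup_{p\in L}\big(\ip{p}{e_\theta}-d(p,x)\big).
\]
Note that $l(x,\theta)=-u(x,\theta+\pi)$. Choose $q_R(\theta)\in L$ within $\delta$ of $Re_\theta$. For fixed $p\in L$ we have $|q_R(\theta)-p|-\ip{q_R(\theta)-p}{e_\theta}\to0$ as $R\to\infty$. This is the narrow drift of \cite{EK}, and with the triangle inequality it gives
\begin{equation}\label{limit}
l(x,\theta)=\lim_{R\to\infty}\big(\ip{q_R(\theta)}{e_\theta}-d(q_R(\theta),x)\big).
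\end{equation}
It follows that
\begin{align}
l(z,\theta)&\ge l(x,\theta)+d(x,z)-o(1) &&\text{for } z\in[x,q_R(\theta)],\label{fwd}\\
u(z,\theta)&\le u(x,\theta)-d(x,z)+o(1) &&\text{for } z\in[x,q_R(\theta+\pi)],\label{bwd}
\end{align}
where $o(1)\to0$ as $R\to\infty$, uniformly in $z$. When $X=\R^2$, \eqref{limit} gives $u=l=\ip{\cdot}{e_\theta}$, so the extension is unique.

\subsection{Lipschitz Surfaces}\label{sub-lip}

A \emph{Lipschitz surface} is a length space in which every point has a neighborhood that is the image of an open subset of $\R^2$ under a bi-Lipschitz map $\varphi$. A complete one is proper and geodesic. By Kirchheim's theorem \cite{Kirchheim}, for almost every $z$ there is a norm $\|\cdot\|_z$ with
\[
d(\varphi(z+w),\varphi(z))=\|w\|_z+o(|w|).
\]
The surface is \emph{infinitesimally Euclidean} if almost all of these norms come from inner products (compare property (ET) of Lytchak and Wenger \cite{LW}). These inner products then define gradients and an area measure $dA$. Continuous Riemannian metrics give such surfaces. So do uniformly elliptic metrics in $W^{1,p}_{loc}$ with $p>1$; see \cite[Corollary 1.4]{STZ} and the references there.

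On an oriented Lipschitz surface, $\int df\wedge dh=0$ whenever $f$ and $h$ are Lipschitz and $f$ has compact support, as one sees by smoothing in charts.

\subsection{Alexandrov Surfaces}\label{sub-alex}

The following facts can be found in \cite{BGP} and \cite[Chapter 10]{BBI}. Pointed complete surfaces with a common lower curvature bound subconverge to a proper Alexandrov space of dimension at most two. If the dimension is two, their areas converge to its Hausdorff measure. In such a space geodesics do not branch, angles are lower semicontinuous, adjacent angles add up to $\pi$, and Toponogov's comparison holds.

An Alexandrov space of dimension at most one is an interval or a circle. In dimension two, each space of directions is a circle of length at most $2\pi$ or an arc of length at most $\pi$. The space is a topological surface with boundary, and the arcs occur at the boundary points. A point whose tangent cone is $\R^2$ has a bi-Lipschitz chart.

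\section{Examples of Surfaces Containing Pieces of a Lattice}\label{sec-ex}

Each surface $M_j$ in this section contains $S_j=\Z^2\cap D_j$, where $j\ge2$.

\subsection{A Bubble Between the Geodesics}

We begin with the simplest way to change the plane without changing finitely many distances.

\begin{ex}\label{ex-bubble}
Choose a disc $U_j\subset[0,1]^2$ which meets no segment between points of $S_j$. Let $f_j\ge1$ be smooth, equal to $1$ outside $U_j$, and such that in $M_j=(\R^2,f_j^2g_E)$ the center $z_j$ of $U_j$ has distance $1$ from $\partial U_j$. Then $M_j$ contains $S_j$ but does not converge to the Euclidean plane.
\end{ex}

\begin{proof}
No length has decreased and the segments keep their lengths, so $M_j$ contains $S_j$. A path from $(-k,0)$ to $(k,0)$ through $z_j$ has length at least $2$ inside $U_j$ and at least $2k-1$ outside it. So in any limit there is a point $z$ with $d(z,(-k,0))+d(z,(k,0))\ge 2k+1$ for all $k\ge2$. The Euclidean plane has no such point.
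\end{proof}

\subsection{Geodesics which Pass over One Another}

Next we see that Theorem~\ref{thm-free} fails if the genus is unrestricted.

\begin{ex}\label{ex-handles}
There are complete surfaces $M_j$ containing $S_j$, and points $x,y$ at distance less than $1$ from $0$ on geodesics between points of $S_j$, such that
\[
d(q,x)+d(x,y)+d(y,q')\ge d(q,q')+1\qquad\text{for all } q,q'\in S_j.
\]
\end{ex}

\begin{proof}
Take discs of radius $1/5$ about the points of $S_j$. For each segment between points of $S_j$ with no lattice point in its interior, join the two discs at its ends by a thin band along the segment. Do this abstractly, so that a band meets no other band and no other disc. We get an open surface with an immersion $P$ into $\R^2$. Multiply $P^*g_E$ by a function which is at least $1$, equals $1$ on the lifted segments, and makes the metric complete.

The map $P$ is $1$-Lipschitz and preserves the lengths of the lifted segments, so the surface contains $S_j$. Let $x$ and $y$ be the midpoints of the two lifted diagonals of $[0,1]^2$. Every path from $x$ to $y$ visits a disc, so $d(x,y)\ge\sqrt2-2/5>1$. Since $P(x)=P(y)$, we also have $d(q,x)+d(y,q')\ge|q-q'|$.
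\end{proof}

\subsection{Uniformly Bi-Lipschitz Planes with a Non-Euclidean Limit}

Burago and Ivanov \cite{BI-lens} deform a Finsler metric without changing its boundary distances by perturbing a family of distance-like functions. As noted in \cite{EK}, this gives non-Euclidean Finsler planes containing $\Z^2$. Here we imitate such a plane by Riemannian metrics while keeping finitely many distances exact.

\begin{ex}\label{ex-finsler}
Let $U$ be an open disc disjoint from $\Z^2$. There are smooth metrics $g_j$ on $\R^2$ with $\frac12g_E\le g_j\le3g_E$ and $g_j=g_E$ outside $U$, such that $M_j=(\R^2,g_j)$ contains $S_j$. A subsequence converges to a Lipschitz surface of genus zero which contains $\Z^2$ and is not isometric to the Euclidean plane.
\end{ex}

\begin{proof}
First consider $f(\theta)=\ip{w}{e_\theta}+k\cos3\theta$, where $w\ne0$ and $|k|\le|w|/100$. We claim that $f$ has exactly two critical points, which are antipodal, and that
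\begin{equation}\label{trig}
\max f^2\le f(\theta)^2+2f'(\theta)^2\qquad\text{for all }\theta.
\end{equation}
Take $|w|=1$. Critical points lie in the two arcs where $|\ip{w}{n_\theta}|\le3/100$, and $f''\neq0$ on these arcs. As $f(\theta+\pi)=-f(\theta)$, there is one maximum $m\ge99/100$ and an antipodal minimum $-m$. Now $(f^2+f'^2)'=2f'(f+f'')$ and $|f+f''|\le8/100$. Integrating from $\theta$ to the extremum with the sign of $f(\theta)$ gives
\[
m^2-f^2-f'^2\le\tfrac{16}{100}(m-|f|)\le\tfrac12(m^2-f^2),
\]
which is \eqref{trig}.

For a smooth $\psi$ with compact support in $U$ and $|d\psi|\le1/100$, put
\[
b_\theta(x)=\ip{x}{e_\theta}+\psi(x)\cos3\theta,\qquad \xi_\theta=\partial_\theta b_\theta,\qquad h_\theta=db_\theta^2+2\,d\xi_\theta^2 .
\]
The map $(b_\theta,\xi_\theta)$ is a rotation plus a $\frac3{100}$-Lipschitz map. So it is a diffeomorphism of $\R^2$, and $\frac12g_E\le h_\theta\le3g_E$. By \eqref{trig}, every $b_\eta$ is $1$-Lipschitz for every $h_\theta$.

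To each pair $p\ne p'$ in $S_j$, with $p'-p=|p'-p|e_\theta$, associate the level curve of $\xi_\theta$ through $p$ and $p'$. Curves with parallel directions are equal or disjoint. Curves with nonparallel directions meet, because they are straight outside $U$. They meet only once, because $\theta\mapsto b_\theta(x')-b_\theta(x)$ has only one antipodal pair of critical points when $x\ne x'$. Let $C_j$ be the finite set of these crossing points.

Fix $\psi\not\equiv0$ with $|d\psi|\le1/200$. Compose it with a smooth $2$-Lipschitz map which collapses a tiny disc about each point of $C_j$ to that point, and is the identity outside slightly larger discs. This gives admissible functions $\psi_j\to\psi$ which agree with $\psi$ on $C_j$ and are constant near each point of $C_j$. Replace $\psi$ by $\psi_j$. Each pair of curves still passes through its old crossing point, so the set of crossings is still $C_j$.

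Near each point there is now a metric for which all $b_\eta$ are $1$-Lipschitz and each of our curves has length element $|db_\theta|$, where $\theta$ is its direction. We take $g_E$ where $\psi_j$ is locally constant, $h_\theta$ near any other point of a curve of direction $\theta$, and $h_0$ elsewhere. Both properties survive convex combinations, so a partition of unity gives a metric $g_j$ which has them. For this metric $d_j(p,p')=|p-p'|$ on $S_j$.

A subsequence of the $d_j$ converges locally uniformly to a length metric $d$ which is bi-Lipschitz to the Euclidean metric and agrees with it on $\Z^2$. The functions $b_\theta$ built from $\psi$ are $1$-Lipschitz for $d$. Suppose there were an isometry $F$ of $(\R^2,d)$ onto the Euclidean plane. We may take it to fix $\Z^2$. The uniqueness in Subsection~\ref{sub-ext} gives $b_\theta(x)=\ip{F(x)}{e_\theta}$ for all $\theta$, which forces $\psi\equiv0$.
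\end{proof}

\section{Proof of the Main Theorems}\label{sec-proof}

The first three subsections use no regularity of the metric. The Lipschitz structure and the Euclidean tangent norms enter only in Subsection~\ref{sub-area}.

\subsection{From Genus Zero to Crossing Geodesics}

In this subsection we prove that geodesics to distant net points must cross as they would in the plane.

\begin{lem}\label{lem-cross}
Fix $\delta,r>0$ and a finite set $\Theta$ of angles. The following holds for all sufficiently large $R$. Let $Y$ be a geodesic surface of genus zero containing $L\cap D_{R'}$, where $L$ is a $\delta$-net and $R'\ge4R$. For $\theta\in\Theta$ fix $q(\theta)\in L$ within $2\delta$ of $Re_\theta$. Call a path a \emph{$\theta$-spoke} if it consists of a path in $B(0,r)$ followed by a geodesic to $q(\theta)$.
\begin{enumerate}
\item[(a)] Let $\theta_1,\dots,\theta_m\in\Theta$ be distinct and in cyclic order, with $m\ge2$. Let $\sigma_i$ be $\theta_i$-spokes with a common starting point, and let $y\in B(0,r)$. Then there is an $i$ such that, for each $\theta\in\Theta$ outside the arc $[\theta_i,\theta_{i+1}]$, every $\theta$-spoke from $y$ meets $\sigma_i\cup\sigma_{i+1}$.
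\item[(b)] Every path from $B(0,r)$ to a point of $L\cap D_{R'}$ meets a geodesic between points of $L\cap D_{4R}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may add the angles $2\pi k/3$ to $\Theta$. To \emph{trace} a path in $D_{R'-\delta}$, choose consecutive points on it at most $\delta$ apart, replace each by a point of $L\cap D_{R'}$ within $2\delta$, and join these by geodesics of $Y$. Paths more than $14\delta$ apart have disjoint traces.

A point $z$ of a $\theta$-spoke satisfies $d(0,z)+d(z,q(\theta))\le|q(\theta)|+2r$. If $z$ also lies on the trace of a path, then some point $w$ of that path satisfies
\[
|w|+|w-Re_\theta|\le R+2r+18\delta.
\]
So a $\theta$-spoke misses the trace of any path in $\{|w|\ge R\}$ which stays farther than $2r+18\delta$ from $Re_\theta$.

Let $\Lambda$ be a closed trace of the circle $|w|=R$ through all the points $q(\theta)$. Let $q_*\in L$ be within $\delta$ of $(3R,0)$. It lies on no spoke and not on $\Lambda$. View $Y$ as a subset of $\Sp^2$, and compute winding numbers in $\Sp^2\setminus\{q_*\}\cong\C$.

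A \emph{sector} is a loop made of two spokes from a common point and an arc of $\Lambda$ between their ends. If $\theta\in\Theta$ is outside the corresponding closed arc of angles, the sector has winding number zero about $q(\theta)$. Indeed, take the path which runs radially from $Re_\theta$ to $3Re_\theta$ and then along a circle to $(3R,0)$. For large $R$ its trace joins $q(\theta)$ to $q_*$ without meeting the sector.

We claim that the winding number $N$ of $\Lambda$ about $0$ is odd. This is a parity argument of the kind introduced by van Kampen \cite{vK}. For a path $\gamma$ and a point $z$ off it, let $\Delta(\gamma,z)$ be the total change of $\arg(\gamma-z)$. If $\gamma$ and $\beta$ are disjoint paths, then $\gamma(s)-\beta(t)$ has a continuous argument on $[0,1]^2$, so
\begin{equation}\label{square}
\Delta(\gamma,\beta(1))-\Delta(\gamma,\beta(0))=\Delta(\beta,\gamma(1))-\Delta(\beta,\gamma(0)).
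\end{equation}
For $k\in\Z/3$ let $q_k=q(2\pi k/3)$, let $\beta_k$ be a geodesic from $0$ to $q_k$, and let $\gamma_k$ be the arc of $\Lambda$ from $q_{k+1}$ to $q_{k+2}$. Put
\[
A=\sum_k\Delta(\gamma_k,q_k),\qquad A'=\sum_k\big(\Delta(\beta_k,q_{k+2})-\Delta(\beta_k,q_{k+1})\big).
\]
Summing \eqref{square} over the disjoint pairs $\gamma_k,\beta_k$ gives $A-2\pi N=A'$. The sector $\beta_{k+1}+\gamma_k-\beta_{k+2}$ does not wind about $q_k$, and summing this over $k$ gives $A+A'=0$. Hence $A=\pi N$. But modulo $2\pi$,
\[
A\equiv\sum_k\big(\arg(q_{k+2}-q_k)-\arg(q_{k+1}-q_k)\big)\equiv3\pi .
\]
This proves the claim. As $\Lambda$ misses $B(0,r)$, it winds $N$ times about every point of that ball.

In (a) there is nothing to prove if $y$ lies on some $\sigma_i$. Otherwise the winding numbers about $y$ of the $m$ sectors between consecutive $\sigma_i$ add up to $N\ne0$. Choose $i$ for which this winding number is nonzero. A $\theta$-spoke from $y$ as in (a) ends at a point of winding number zero, so it meets the sector. It misses the arc of $\Lambda$, so it meets $\sigma_i\cup\sigma_{i+1}$.

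In (b) we may assume that the endpoint $p$ has $|p|>4R$. Trace the path which runs radially from $(1-\delta/|p|)p$ to the circle of radius $3R$ and then along it to $(3R,0)$. This joins $p$ to $q_*$ without meeting $\Lambda$. So $\Lambda$ separates $p$ from $B(0,r)$.
\end{proof}

\subsection{From Crossings to Lipschitz Control in the Angle}

In this subsection and the next, $X$ is an ultralimit as in Subsection~\ref{sub-lim} of geodesic surfaces $X_j$ of genus zero. We use Lemma~\ref{lem-cross} as follows. For fixed large $R$ we choose representatives in $X_j$ of the finitely many points involved, and apply the lemma in $X_j$. The same two geodesics meet for most $j$, and the limit of their meeting points lies in the two corresponding sets $[\cdot,\cdot]$ of $X$.

Call a function $f$ on a subset of the circle \emph{unimodal} if there are no four angles in cyclic order with
\begin{equation}\label{alt}
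\max\{f(\theta_1),f(\theta_3)\}<\min\{f(\theta_2),f(\theta_4)\}.
\end{equation}
Negatives and pointwise limits of unimodal functions are unimodal. We need two further properties of a unimodal $f$.
\begin{enumerate}
\item[(U1)] It is monotone on each arc between a maximum point and a minimum point.
\item[(U2)] If $t_1<t_2<t_3<t_4<t_1+2\pi$ and $f(t_1)>f(t_2)>f(t_3)>f(t_4)$, then $f$ is nonincreasing on $[t_2,t_3]$.
\end{enumerate}
For (U1), two points violating monotonicity would alternate with the two extrema as in \eqref{alt}. For (U2), suppose $t_2\le s<t\le t_3$ and $f(s)<f(t)$. Then the values alternate at $t_1,t_2,t,t_4$ if $f(s)\ge f(t_1)$, at $t_1,s,t_3,t_4$ if $f(t)\le f(t_4)$, and at $t_1,s,t,t_4$ otherwise.

\begin{lem}\label{lem-uni}
For all $x,y\in X$ the function $f=u(x,\cdot)-u(y,\cdot)$ is unimodal.
\end{lem}

\begin{proof}
Suppose \eqref{alt} holds. By Lemma~\ref{lem-cross}(a) with $m=2$, for large $R$ there is a point
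\[
z\in[x,q_R(\theta+\pi)]\cap[y,q_R(\eta+\pi)]
\]
with $\theta\in\{\theta_1,\theta_3\}$ and $\eta\in\{\theta_2,\theta_4\}$. Since $u$ is $1$-Lipschitz, \eqref{bwd} gives
\[
f(\eta)-o(1)\le d(x,z)-d(y,z)\le f(\theta)+o(1).
\]
This contradicts \eqref{alt}.
\end{proof}

\begin{lem}\label{lem-lip}
For each $x\in X$ there are $a\in\R$ and $y\in\R^2$ such that
\[
\theta\mapsto u(x,\theta)-a-\ip{y}{e_\theta}
\]
is bounded by $\delta$ and is $10\delta$-Lipschitz. For every $p\in L$, the functions $u(x,\theta)-\ip{p}{e_\theta}$ and $l(x,\theta)-\ip{p}{e_\theta}$ are $(d(x,p)+11\delta)$-Lipschitz in $\theta$.
\end{lem}

\begin{proof}
Write $f_p(\theta)=u(x,\theta)-\ip{p}{e_\theta}$. It is unimodal for $p\in L$ by Lemma~\ref{lem-uni}. We first argue as in Chebyshev approximation. A nonzero function $a+\ip{y}{e_\theta}$ has at most two zeros. So for any four angles in cyclic order, the linear system
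\[
u(x,\theta_i)=a+\ip{y}{e_{\theta_i}}+(-1)^ik,\qquad i=1,\dots,4,
\]
has a solution $(a,y,k)$. Taking $p\in L$ within $\delta$ of $y$ and using that $f_p$ is unimodal, we find $|k|\le\delta$. Thus any four of the slabs
\[
\{(a,y)\in\R^3:|u(x,\theta)-a-\ip{y}{e_\theta}|\le\delta\}
\]
intersect. Any three distinct slabs have compact intersection, so Helly's theorem gives a point $(a,y)$ in all of them.

Fix $\theta$ and take $p\in L$ within $\delta$ of $y+9\delta n_\theta$. Then $f_p(\theta+t)$ is within $2\delta$ of $a-9\delta\sin t$, so its values at $t=-\frac\pi2,-\frac\pi6,\frac\pi6,\frac\pi2$ strictly decrease. By (U2), $f_p$ is nonincreasing on $[\theta-\frac\pi6,\theta+\frac\pi6]$. Likewise $f_{p'}$ is nondecreasing there if $p'\in L$ is within $\delta$ of $y-9\delta n_\theta$. Since $|p-y|$ and $|p'-y|$ are at most $10\delta$, the first Lipschitz bound follows.

For any $p\in L$ we have $|f_p|\le d(x,p)$. Comparing antipodal angles gives $|y-p|\le d(x,p)+\delta$. This proves the last statement for $u$, and hence for $l$.
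\end{proof}

\subsection{From Lipschitz Control to Distances}

Let $W_j\subset X_j$ be the union of all geodesics between points of $L_j\cap D_{R_j}$. Call $x,x'\in X$ \emph{linked} if $x=x'$, or if for some $r$ they have representatives which are joined by a path in $B(0,r)\setminus W_j$ for most $j$. Put
\[
b_\theta(x)=\tfrac12\big(u(x,\theta)+l(x,\theta)\big).
\]
These functions are $1$-Lipschitz and $b_{\theta+\pi}=-b_\theta$. In this subsection we prove:

\begin{prop}\label{prop-structure}
The gap $c(x)=u(x,\theta)-l(x,\theta)$ does not depend on $\theta$. If $x$ and $x'$ are linked, then $b_\theta(x)=b_\theta(x')$ for all $\theta$. For all $x,y\in X$,
\begin{equation}\label{dist}
0\le d(x,y)-\max_\theta\big(b_\theta(y)-b_\theta(x)\big)\le\tfrac12\big(c(x)+c(y)\big).
\end{equation}
Finally, if $c(x)=c(y)=0$, then $c=0$ on $[x,y]$.
\end{prop}

We begin with a property of nets. Call $\theta$ \emph{generic} if every open strip parallel to $e_\theta$ contains points of $L$ arbitrarily far out in both directions.

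\begin{lem}\label{lem-generic}
Almost every angle is generic.
\end{lem}

\begin{proof}
For $y\in\Q^2$ and a positive integer $k$, let $S$ be the closed set of $\theta$ for which the half line $y+[k,\infty)e_\theta$ stays at distance at least $1/k$ from $L$. Given $\theta$ and a large $t$, take $p\in L$ within $\delta$ of $y+te_\theta$. The direction of $p-y$ is within $2\delta/t$ of $\theta$, and no angle within $1/(2kt)$ of this direction belongs to $S$. So $S$ has no density points and is a null set. If neither $\theta$ nor $\theta+\pi$ lies in any of these countably many sets, then $\theta$ is generic.
\end{proof}

In the Euclidean plane, $\partial_\theta u(x,\theta)=\ip{x}{n_\theta}$ is the offset of the line through $x$ in direction $e_\theta$. The next lemma says that in $X$ a ray cannot arrive with one offset and leave with another.

\begin{lem}\label{lem-key}
Let $x$ and $x'$ be linked and let $\theta$ be generic. If the derivatives $\xi=\partial_\theta u(x,\theta)$ and $\xi'=\partial_\theta l(x',\theta)$ exist, then they are equal.
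\end{lem}

\begin{proof}
Suppose not, and put $t=(\xi+\xi')/2$ and $a=|\xi-\xi'|/24$. Choose $p,p'\in L$ in the strip $|\ip{\cdot}{n_\theta}-t|<a$ with
\begin{equation}\label{far}
\ip{p}{e_\theta}<\min\{0,\,l(x',\theta)-11\delta\},\qquad \ip{p'}{e_\theta}>\max\{0,\,u(x,\theta)+11\delta\},
\end{equation}
and with $T=\ip{p'-p}{e_\theta}$ large. Let $s=\pm a/T$ have the sign of $\xi-\xi'$, put $\eta=\theta+s$, and define
\[
U=\frac{u(\cdot,\eta)-u(\cdot,\theta)-ts}{|s|},\qquad V=\frac{l(\cdot,\eta)-l(\cdot,\theta)-ts}{|s|}.
\]
As $T\to\infty$ we have $U(x)\to12a$ and $V(x')\to-12a$. Fix $p$ and $p'$ with $T$ so large that $U(x)>11a$, $V(x')<-11a$, $|s|<1$, $|p|,|p'|\le2T$, and $\ip{p'-p}{e_\eta}\ge0$. Since $|e_\eta-e_\theta-sn_\theta|\le s^2/2$, we have $|U|=|V|\le2a$ at $p$ and at $p'$.

For $\phi\in\{\theta,\eta\}$ and $z\in[p,p']$,
\[
\ip{p'}{e_\phi}-d(z,p')\le l(z,\phi)\le u(z,\phi)\le\ip{p}{e_\phi}+d(z,p).
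\]
As $|\ip{p'-p}{n_\phi}|\le3a$, the outer terms differ by
\[
|p'-p|-\ip{p'-p}{e_\phi}\le 9a^2/T=9a|s|.
\]
So $U(z)$ and $V(z)$ are within $9a$ of $U(p)$, and
\begin{equation}\label{middle}
|U|\le11a\quad\text{and}\quad|V|\le11a\qquad\text{on }[p,p'].
\end{equation}
For large $R$, \eqref{fwd}, \eqref{bwd}, and the fact that $u$ and $l$ are $1$-Lipschitz give
\begin{align*}
U&>11a &&\text{on } A^-=[x,q_R(\theta+\pi)], & V&<-11a &&\text{on } A^+=[x',q_R(\theta)],\\
U&<3a &&\text{on } B^-=[p,q_R(\eta+\pi)], & V&>-3a &&\text{on } B^+=[p',q_R(\eta)].
\end{align*}

The angles $\theta,\theta+\pi$ alternate with $\eta,\eta+\pi$. Apply Lemma~\ref{lem-cross}(a) to the two spokes from $x$, one of which begins with the path to $x'$, and to the two spokes from $p$, one of which begins with a geodesic to $p'$. The spokes from $p$ lie in $W_j$, so they miss the linking path when $x\neq x'$. We conclude that $A^-\cup A^+$ meets $B^-\cup[p,p']\cup B^+$. By \eqref{middle} and the four inequalities above, either $A^-$ meets $B^+$ or $A^+$ meets $B^-$.

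For $z\in B^+$, \eqref{fwd} and Lemma~\ref{lem-lip} give
\[
l(z,\theta)-\ip{p'}{e_\theta}\ge d(z,p')-o(1)-|s|\big(d(z,p')+11\delta\big)\ge-11\delta-o(1).
\]
On $A^-$ we have $l(\cdot,\theta)\le u(\cdot,\theta)\le u(x,\theta)+o(1)$. By \eqref{far}, these two sets are disjoint for large $R$. In the same way $u(\cdot,\theta)\le\ip{p}{e_\theta}+11\delta+o(1)$ on $B^-$, while $u(\cdot,\theta)\ge l(x',\theta)-o(1)$ on $A^+$. So these are disjoint as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-structure}]
If $x$ and $x'$ are linked, then $u(x,\cdot)-l(x',\cdot)$ is Lipschitz by Lemma~\ref{lem-lip}. Its derivative vanishes almost everywhere by Lemmas~\ref{lem-generic} and~\ref{lem-key}, so it is constant. The case $x=x'$ is the first claim. In general we find that $b_\theta(x)-b_\theta(x')$ is constant in $\theta$. It changes sign under $\theta\mapsto\theta+\pi$, so it is zero.

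The first inequality of \eqref{dist} is clear. For the second, let $m\ge8$ be even, $s=2\pi/m$, and $\theta_i=is$. By Lemma~\ref{lem-cross}(a), for large $R$ there are an index $i$, an angle $\eta\in\{\theta_i,\theta_{i+1}\}$, and a point
\[
z\in[x,q_R(\eta)]\cap[y,q_R(\theta_i+\pi)].
\]
Put $\rho=d(x,z)+d(z,y)\ge d(x,y)$. By \eqref{bwd}, \eqref{fwd}, and Lemma~\ref{lem-lip} with $p=0$,
\begin{align*}
u(y,\theta_i)&\ge l(z,\theta_i)+d(z,y)-o(1)\\
&\ge l(x,\eta)+\rho-s\big(d(z,0)+11\delta\big)-o(1)\\
&\ge l(x,\theta_i)+(1-s)\rho-s\big(2d(x,0)+22\delta\big)-o(1).
\end{align*}
Letting $R\to\infty$ and then $m\to\infty$ gives $d(x,y)\le\max_\theta(u(y,\theta)-l(x,\theta))$, which is the second inequality.

If $c(x)=c(y)=0$, then $d(x,y)=l(y,\theta)-u(x,\theta)$ for some $\theta$. For $z\in[x,y]$ we get $u(z,\theta)\le u(x,\theta)+d(x,z)=l(y,\theta)-d(z,y)\le l(z,\theta)$.
\end{proof}

\begin{cor}\label{cor-nogap}
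If $X$ is a proper geodesic surface of genus zero containing a $\delta$-net, then $u=l=b_\theta$ and
\begin{equation}\label{maxformula}
d(x,y)=\max_\theta\big(b_\theta(y)-b_\theta(x)\big)\qquad\text{for all }x,y\in X.
\end{equation}
\end{cor}

\begin{proof}
Use the constant sequence $X_j=X$. The continuous function $c\ge0$ vanishes on $L$, and hence on each $W_j$. Suppose $H$ is a component of $\{c>0\}$. Any two points of $H$ are linked, so each $b_\theta$ is constant on $\overline H$. Since $c=0$ on $\partial H$, \eqref{dist} shows that $\partial H$ has at most one point. A point does not disconnect a surface, so $H$ omits at most one point of $X$. This is absurd because $H$ misses $L$. Hence $c\equiv0$.
\end{proof}

\subsection{From Area Control to Flatness}\label{sub-area}

Here $X$ is a complete, infinitesimally Euclidean Lipschitz surface of genus zero containing a $\delta$-net $L$. Following Burago and Ivanov \cite{BI-flat}, we average the functions $b_\theta$ to obtain a Lipschitz map $F:X\to\R^2$, and we name the remainder:
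\[
F(x)=\frac1\pi\int_0^{2\pi}b_\theta(x)\,e_\theta\,d\theta,\qquad E_\theta=b_\theta-\ip{F}{e_\theta}.
\]
On $L$ the map $F$ is the identity and $E_\theta=0$. As a function of $\theta$, $E_\theta(x)$ is orthogonal to $\cos\theta$ and $\sin\theta$. Since $b_{\theta+\pi}=-b_\theta$, we may take $a=0$ in Lemma~\ref{lem-lip}, and then $|F(x)-y|\le2\delta$. Therefore
\begin{equation}\label{Ebound}
|E_\theta|\le3\delta,\qquad |E_{\theta+s}-E_\theta|\le12\delta|s|.
\end{equation}
By \eqref{maxformula} we have $d(0,x)\le|F(x)|+3\delta$, so $F$ is proper. In this subsection we prove:

\begin{prop}\label{prop-flat}
$E_\theta\equiv0$ for every $\theta$, and $F$ is onto.
\end{prop}

We first describe the gradients of the $b_\theta$ at a typical point. Call $x$ \emph{good} if the tangent norm at $x$ is Euclidean, all $b_\theta$ with $\theta\in\pi\Q$ are differentiable at $x$, and
\begin{equation}\label{sup}
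\sup_{\theta\in\pi\Q}db_\theta(w)=\|w\|\qquad\text{for all tangent vectors } w.
\end{equation}
Almost every point is good. Indeed, the inequality $\le$ in \eqref{sup} is clear. For a fixed $w$ in a chart, \eqref{maxformula} bounds distances along almost every line parallel to $w$ by the integral of the left side of \eqref{sup}. Lebesgue differentiation gives the opposite inequality almost everywhere, and it suffices to consider countably many $w$.

\begin{lem}\label{lem-grad}
At a good point the tangent plane can be identified isometrically with $\C$ so that $\nabla b_\theta=e^{i\alpha(\theta)}$ for $\theta\in\pi\Q$, where $\alpha:\R\to\R$ is continuous and nondecreasing and $\alpha(\theta+\pi)=\alpha(\theta)+\pi$.
\end{lem}

\begin{proof}
Let $v_\theta=\nabla b_\theta$ for $\theta\in\pi\Q$. By \eqref{fwd} these are unit vectors, and by \eqref{sup} they are dense in the unit circle. For each $w$ the function $\theta\mapsto\ip{v_\theta}{w}$ is unimodal, being a limit of difference quotients which are unimodal by Lemma~\ref{lem-uni}.

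Choose the identification so that $v_0=1$. The function $\operatorname{Im}v_\theta$ cannot be positive at $\theta\in(0,\pi)$ and negative at $\eta\in(0,\pi)$, since its values at $0,\theta,\pi,\eta+\pi$ would alternate. After a reflection we may thus write $v_\theta=e^{i\alpha(\theta)}$ with $\alpha(\theta)\in[0,\pi]$ for $\theta\in[0,\pi]$. By (U1) applied to $\operatorname{Re}v_\theta$, the function $\alpha$ is nondecreasing. Its image is dense, so it extends continuously to $[0,\pi]$. We extend it to $\R$ using $v_{\theta+\pi}=-v_\theta$.
\end{proof}

For each real $\theta$ it follows that $\nabla b_\theta=e^{i\alpha(\theta)}$ almost everywhere, because $b_\eta\to b_\theta$ locally uniformly as $\eta\to\theta$. For $s\in\pi\Q\cap(0,\pi/2]$ define, at good points,
\[
\Phi_s=\avg\frac{\sin(\alpha(\theta+s)-\alpha(\theta))}{\sin s}\,d\theta .
\]
The increments $\alpha(\theta+s)-\alpha(\theta)$ lie in $[0,\pi]$, have mean $s$, and tend to zero uniformly in $\theta$ as $s\to0$. Hence
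\begin{equation}\label{Phi}
0\le\Phi_s\le2\qquad\text{and}\qquad\Phi_s\to1\text{ as }s\to0 .
\end{equation}

\begin{lem}\label{lem-area}
The surface $X$ can be oriented so that $F$ has degree one and all the identifications in Lemma~\ref{lem-grad} preserve orientation. Moreover, there is an absolute constant $C$ such that $\area\{|F|\le r\}\le\pi(r+C\delta)^2$ for all $r>0$.
\end{lem}

\begin{proof}
For $\theta\in\pi\Q$ and $s$ as above, define $G:X\to\R^2$ by
\[
\ip{G}{e_\theta}=b_\theta,\qquad\ip{G}{e_{\theta+s}}=b_{\theta+s}.
\]
By \eqref{Ebound} we have $|G-F|\le C\delta$, so $G$ is proper and $\deg G=\deg F$. At a good point, in the orientation given by Lemma~\ref{lem-grad}, the Jacobian of $G$ is
\[
J=\frac{\sin(\alpha(\theta+s)-\alpha(\theta))}{\sin s}\ge0.
\]

We claim that if $J(x)>0$, then $x$ is the only preimage of $G(x)$. Suppose $G(y)=G(x)$ with $y\ne x$. By \eqref{maxformula}, the function $f(\phi)=b_\phi(y)-b_\phi(x)$ takes the value $d(x,y)$ at some $\zeta$. For $z\in[x,y]$, write $f=f_1+f_2$ with $f_1(\phi)=b_\phi(z)-b_\phi(x)$. Both $f_1$ and $f_2$ have a maximum at $\zeta$ and a minimum at $\zeta-\pi$. By (U1), both are nondecreasing on $[\zeta-\pi,\zeta]$. This interval contains two zeros of $f$, congruent to $\theta$ and $\theta+s$ modulo $\pi$. So $f_1$ is constant on the interval $I$ between them.

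Let $z\to x$ along a geodesic and pass to a convergent subsequence of difference quotients in a chart. We obtain $w\ne0$ such that $\ip{e^{i\alpha}}{w}$ is constant on $I$. As $\alpha$ is continuous, it is constant on $I$. Then $J(x)=0$, and the claim follows.

At such a point $x$ the local degree of $G$ therefore equals $\deg F$. Every good point has $J>0$ for some choice of $\theta$ and $s$. This proves the first statement. The claim and the area formula also give
\[
\int_{\{|F|\le r\}}J\,dA\le\pi(r+C\delta)^2.
\]
By continuity this holds for all real $\theta$. Average over $\theta$ and apply \eqref{Phi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-flat}]
The map $F$ is onto because it has degree one. Let $JF$ be its Jacobian and put
\[
Q=\avg|\nabla E_\theta|^2\,d\theta .
\]
Since $|\nabla b_\theta|=1$, orthogonality gives $1=\frac12|dF|^2+Q$, where $|dF|$ is the Hilbert-Schmidt norm. As $JF\le\frac12|dF|^2$, we get
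\begin{equation}\label{onesided}
0\le Q\le1-JF\qquad\text{almost everywhere}.
\end{equation}

Next we average $db_\theta\wedge db_{\theta+s}$ over $\theta$, as in \cite{Ivanov-fill}. The terms mixing $F$ and $E$ drop out by orthogonality, and we find
\[
(\Phi_s-JF)\,dA=\avg dE_\theta\wedge dH_\theta\;d\theta,\qquad H_\theta=\frac{E_{\theta+s}-E_\theta}{\sin s}.
\]
Let $\chi\ge0$ be Lipschitz with compact support. Multiply by $\chi^2$ and integrate, using $\int dE_\theta\wedge d(\chi^2H_\theta)=0$ and \eqref{Ebound}. This gives
\[
\int\chi^2(\Phi_s-JF)\,dA\le\frac{24\delta s}{\sin s}\int\chi\,|\nabla\chi|\,\sqrt Q\,dA .
\]
Let $s\to0$. By \eqref{Phi}, \eqref{onesided}, and the Cauchy-Schwarz inequality,
\begin{equation}\label{cacc}
\int\chi^2Q\,dA\le(24\delta)^2\int|\nabla\chi|^2\,dA .
\end{equation}

For large $\rho$, take $\chi=1$ where $|F|\le\rho$, $\chi=2-\log|F|/\log\rho$ where $\rho\le|F|\le\rho^2$, and $\chi=0$ elsewhere. Summing the area bound of Lemma~\ref{lem-area} over dyadic annuli shows that the right side of \eqref{cacc} is $O(1/\log\rho)$. So $Q=0$ almost everywhere. Hence $E_\theta$ is constant on $X$ for almost every $\theta$, and by continuity for every $\theta$. The constant is $E_\theta(0)=0$.
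\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
The Euclidean plane is infinitesimally Euclidean by Rademacher's theorem. Conversely, if $X$ is infinitesimally Euclidean, then Proposition~\ref{prop-flat} and \eqref{maxformula} give $d(x,y)=|F(x)-F(y)|$. The map $F$ is onto and is the identity on $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bdry}]
Translate so that $0\notin\Omega$. Then $L=\R^2\setminus\operatorname{int}\Omega$ is a $\delta$-net for some $\delta$. Give $\R^2$ the metric which is Euclidean on $L$, equals $d_g$ on $\Omega$, and satisfies
\[
d(x,y)=\min_{z\in\partial\Omega}\big(d_g(x,z)+|z-y|\big)\qquad\text{for }x\in\Omega,\ y\in L.
\]
It is geodesic, since a chord of $\Omega$ can be replaced by a $g$-geodesic of the same length. It is bi-Lipschitz to the Euclidean metric, and off $\partial\Omega$ its tangent norms are given by $g$ or $g_E$. The isometry of Theorem~\ref{thm-rigid} fixes $L$, so it maps $\Omega$ onto $\Omega$.
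\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
It suffices to show that every subsequence has a further subsequence which converges to the plane.

In case (b), translate the base points to the origin. A subsequence of the $g_j$ converges locally uniformly to a continuous metric $g$, and distances and areas converge with it. The limit contains a $\delta$-net by Subsection~\ref{sub-lim}. By Theorem~\ref{thm-rigid} it is the Euclidean plane. The area of $g$ is its Hausdorff measure, so it corresponds to Lebesgue measure.

In case (a), a subsequence converges to an Alexandrov space $X$ containing a $\delta$-net, and this forces $\dim X=2$. We show that $X$ is a topological plane by the argument which \cite{EK} uses for smooth manifolds. Limits of geodesics from $0$ to $q_R(\theta)$ and to $q_R(\theta+\pi)$ form a unit speed curve $\gamma_\theta:\R\to X$ with $\gamma_\theta(0)=0$. By \eqref{fwd} and \eqref{bwd},
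\[
u(\gamma_\theta(t),\theta)=l(\gamma_\theta(t),\theta)=t.
\]
So $f(\gamma_\theta(t))=t$ for every $1$-Lipschitz extension $f$ of $\ip{\cdot}{e_\theta}$, and $\gamma_\theta$ is a line. Any other unit speed curve $\gamma$ with $\gamma(0)=0$ and $f(\gamma(t))=t$ can be spliced with $\gamma_\theta$ at $0$ to form a line. It therefore equals $\gamma_\theta$, because geodesics do not branch. In particular $\gamma_{\theta+\pi}(t)=\gamma_\theta(-t)$.

If $\theta_k\to\theta$, every subsequential limit of $u(\cdot,\theta_k)$ is such an $f$, so $\gamma_{\theta_k}\to\gamma_\theta$. By the properties of angles in Subsection~\ref{sub-alex}, the direction of $\gamma_\theta$ at $0$ depends continuously on $\theta$. Antipodal angles give directions at distance $\pi$. Hence the space of directions at $0$ is a circle of length $2\pi$, and every direction is that of some $\gamma_\theta$. The exponential map at $0$ is thus a proper continuous bijection $\R^2\to X$, and so a homeomorphism.

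Every point of $X$ lies on a line and is not a boundary point, so its tangent cone is $\R^2$. Therefore $X$ is an infinitesimally Euclidean Lipschitz surface of genus zero. By Theorem~\ref{thm-rigid} it is the Euclidean plane. The areas converge by Subsection~\ref{sub-alex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
Suppose the theorem fails for some $\delta,\varepsilon,r$. Take counterexamples $M_j$ with $R_j=j$ and points $x_j,y_j\in W_j\cap B(0,r)$. Let $X$, $x$, and $y$ be their ultralimits.

The point $x_j$ lies on a geodesic between net points. Apply Lemma~\ref{lem-cross}(b), with a fixed large $R$, to the two parts into which $x_j$ divides it. In the limit we find $x\in[z,z']$, where each of $z$ and $z'$ lies between two points of $L$. Two applications of the last statement of Proposition~\ref{prop-structure} give $c(x)=0$. Likewise $c(y)=0$.

By \eqref{dist}, $d(x,y)=l(y,\theta)-u(x,\theta)$ for some $\theta$. For $q=q_R(\theta+\pi)$ and $q'=q_R(\theta)$, \eqref{limit} gives
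\[
d(q,x)+d(x,y)+d(y,q')=\ip{q'-q}{e_\theta}+o(1)\le d(q,q')+o(1).
\]
Taking $R$ large, we see that (i) holds for most $j$.

So (ii) fails for most $j$. Trimming the ends of the paths slightly shows that $x$ and $y$ are linked. Proposition~\ref{prop-structure} then gives $d(x,y)=0$, which contradicts $d(x_j,y_j)>\varepsilon$.
\end{proof}

\end{document}
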